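\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{property}{Property}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\II}{{\bf I}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Fs}{\overline{F}^s}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}

\parskip \smallskipamount

\title{Asymptotics for modulated piecewise linear recursions
with heavy-tailed input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

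\begin{abstract}\noindent
We find exact stationary tail asymptotics for recursions
$W_n=f_{X_n}(W_{n-1},\xi_n)$ in $\Rp^d$ with piecewise linear
nonexpansive maps and heavy-tailed input. These include fluid networks
and queueing networks built from minima, maxima and sums. Every such
recursion has a deterministic fluid limit, and Veraverbeke's theorem
extends to $\|W\|$ under its original tail hypothesis. A version of
that result holds for every monotone separable network. For monotone
recursions with regularly varying input we obtain, outside critical
cases, the asymptotics of every coordinate. These may involve any
number of big jumps, which are identified by a saturation rule.
\end{abstract}

\section{Introduction}

Consider Lindley's recursion $W_n=\max(0,W_{n-1}+\xi_n)$, driven by
i.i.d.\ random variables with mean $-a<0$, and let $W$ have its
stationary distribution. If the integrated tail of $\xi_1$ is
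subexponential, the theorem of Pakes and Veraverbeke \cite{Pakes,Ver}
gives
\begin{equation}\label{classical}
  \PP(W>y)\sim\int_0^\infty\PP(\xi_1-at>y)\,dt
  \qquad\text{as $y\to\infty$.}
\end{equation}
Thus one big jump occurs, after which the process follows its law of
large numbers. Foss and Zachary \cite{FZ} extended \eqref{classical} to
increments modulated by an independent process, as a tool for models
with several queues. In a network, however, big jumps also disturb the
process which modulates a given queue. The path that follows a jump
need not be straight, and the queue may become large only after several
jumps.

We therefore treat the whole network at once, as a recursion
\begin{equation}\label{rec}
  W_n=f_{X_n}(W_{n-1},\xi_n)
\end{equation}
in $\Rp^d$, in which the maps $f_x$ are piecewise linear and are
nonexpansive in the state. We prove the analogue of \eqref{classical}
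for this class, first with one big jump and then with any number of
them.

Single-jump asymptotics are known for max-plus networks
\cite{BSS,BLF,DL}, for the time to empty a generalised Jackson network
\cite{BFL}, and for certain two-node fluid networks \cite{FM}. For
general monotone separable networks, Baccelli and Foss \cite{BF} proved
bounds for the tail of the time to empty, or \emph{maximal dater},
which agree up to a constant. They asked whether exact asymptotics can
be obtained for all such networks, and whether other characteristics
can be treated. The tails at individual stations of a network are also
the stated goal of \cite{FKZ}, the sequel to \cite{FZ}.

Stationary asymptotics with several big jumps have been obtained model
by model. Fluid queues fed by on--off sources are treated in
\cite{ZBM}. For multi-server queues there are exact results for two
servers \cite{FK1}, and bounds in \cite{FK2,BM,RBB}. Over a finite time
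horizon, a general theory for random walks and L\'evy processes is
given in \cite{RBZ}. Fluid paths with jumps are used in \cite{ST} to
decide whether mean queue lengths are finite under max-weight
scheduling. We know of no earlier theorem giving exact stationary
asymptotics, with several jumps, for a general class of recursions.

Section~\ref{sec:results} contains the results. Theorem~\ref{thfluid}
supplies the law of large numbers, which does not have to be assumed,
and Theorem~\ref{thone} extends \eqref{classical}. The central result is
Theorem~\ref{thmany}, on several big jumps. Theorem~\ref{thnet} shows
that, for a queueing network in our class, its hypothesis can fail at
only finitely many stable arrival rates. Theorem~\ref{thms} answers the
first question of \cite{BF}, in a less explicit form, for all monotone
separable networks. Our modulating process is a finite Markov chain,
and so is less general than that of \cite{FZ}. Further, the results on
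several jumps require regular variation and leave the critical cases
open.

Section~\ref{sec:properties} lists the standard facts that we use, and
Section~\ref{sec:proofs} contains the proofs. The main step is the
induction in Lemmas~\ref{lembound} and~\ref{lemexact}, in which the
earlier big jumps modulate the last one.

\section{The main results}\label{sec:results}

Let $X=\{X_n\}_{n\in\mathbb Z}$ be a stationary, irreducible, aperiodic
Markov chain on a finite set, with marginal distribution $\pi$. Given
$X$, let the input vectors $\xi_n\in\Rp^r$ be independent, the law of
$\xi_n$ depending only on $X_n$ and having a finite mean.

Put $K=\Rp^d$. Vectors are ordered coordinatewise, and $|z|$ is the
$\ell^1$ norm. We fix a norm $\|\cdot\|$ on $\R^d$ such that
$\|u\|\le\|v\|$ whenever $|u_i|\le|v_i|$ for all $i$. A map is
\emph{piecewise linear} if its domain is a finite union of closed
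polyhedral cones on each of which it is linear. (Constants may be
introduced as deterministic coordinates of the input.) Our standing
conditions on \eqref{rec} are as follows.
\begin{itemize}
\item[(C1)] Each $f_x:K\times\Rp^r\to K$ is piecewise linear, and
  $\|f_x(w,z)-f_x(w',z)\|\le\|w-w'\|$ for all $w,w',z$.
\item[(C2)] The map $J=f_x(\cdot,0)$ does not depend on $x$, satisfies
  $Jw\ge w$, and satisfies $J^{n_0+1}=J^{n_0}$ for some $n_0\ge1$. We
  put $Q=J^{n_0}$.
\end{itemize}
Often $J$ is the identity. The form of (C2) allows also for finite
buffers, through which a delay spreads in a bounded number of steps.
Write $W_{m,n}(w)$ for the state at time $n$ when the state at time $m$
is $w$, and put $W_n(w)=W_{0,n}(w)$.

\begin{thm}\label{thfluid}
  There are deterministic nonexpansive maps $\Phi_t:K\to K$, $t\ge0$,
  such that
  \begin{equation}\label{unif}
    \sup_{w\in K}\EE\|W_n(w)-\Phi_n(w)\|=o(n)\qquad\text{as $n\to\infty$.}
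  \end{equation}
  For some constant $b$, and for all $s,t\ge0$ and $\lambda>0$,
  \[
    \Phi_0=Q,\quad \Phi_{s+t}=\Phi_s\Phi_t,\quad
    \Phi_{\lambda t}(\lambda w)=\lambda\Phi_t(w),\quad
    \|\Phi_t(w)-\Phi_s(w)\|\le b|t-s|.
  \]
  For each $w$, the path $t\mapsto\Phi_t(w)$ is affine on some interval
  $[0,t_0]$ with $t_0>0$.
\end{thm}

For $S\subseteq\{1,\dots,d\}$, let $K_S$ be the set of $w\in K$ with
support in $S$, and let $\one_S$ be the indicator vector of $S$. Say
that $S$ is \emph{closed} if $\Phi_t(K_S)\subseteq K_S$ for all $t$.
Intersections of closed sets are closed, so each $S$ has a closure
$\cl S$. Say that $S$ \emph{drains} if, for some $T>0$,
\[
  \Phi_T(w)\in K_S\qquad\text{whenever $\dist(w,K_S)\le1$.}
\]
The recursion is \emph{stable} if the empty set drains. By
Lemma~\ref{lemdrain} below, a set which drains is closed, and for a
stable recursion the Markov chain $(X_n,W_n)$ has a stationary version.
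We let $W$ denote $W_0$ in any such version.

For a distribution $F$ on $\Rp$ with finite mean and tail $\Fb$, define
$F^s$ by $\Fs(y)=\min(1,\int_y^\infty\Fb(u)\,du)$. A distribution on
$\Rp$ with unbounded support is \emph{subexponential} if the tail of
its convolution square is asymptotic to twice its own tail.

\begin{thm}\label{thone}
  Suppose that the recursion is stable. Put $V=f_{X_1}(0,\xi_1)$, and
  let $F$ be the distribution of $\|V\|$. If $F^s$ is subexponential,
  then
  \begin{equation}\label{one}
    \PP(\|W\|>y)\sim\int_0^\infty\PP(\|\Phi_t(V)\|>y)\,dt
    \qquad\text{as $y\to\infty$.}
  \end{equation}
\end{thm}

\begin{rem}
  No monotonicity is required here, and the coordinates of $\xi_n$ may
  be arbitrarily dependent. For $f_x(w,z)=(w+z_1-z_2)^+$ we have
  $\Phi_t(w)=(w-at)^+$, where $-a$ is the mean increment, and
  \eqref{one} is the modulated form of \eqref{classical}.
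\end{rem}

A single coordinate of $W$ may have a much lighter tail than $\|W\|$.
To find it, suppose that the coordinates of the input are divided into
three classes, called \emph{heavy}, \emph{light} and \emph{free}, and
that the following conditions hold.
\begin{itemize}
\item[(C3)] Each $f_x$ is nondecreasing in $w$ and in the heavy
  coordinates, and is nonincreasing in the free coordinates.
\item[(C4)] The light coordinates have finite moments of all orders.
  Given $X_n=x$, the heavy coordinates $\xi_{n,i}$ are independent of
  each other and of the remaining coordinates, and their tails
  $\Fb_{x,i}$ are regularly varying with indices $-\alpha_{x,i}<-1$.
\end{itemize}
A \emph{letter} is a pair $\kappa=(x,I)$, where $I$ is a nonempty set of
heavy coordinates. It stands for a step at which $X_n=x$ and the
coordinates in $I$ are big. Its cost, weight and size measure are
\[
  \beta_\kappa=\sum_{i\in I}\alpha_{x,i}-1,\qquad
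  h_\kappa(y)=\pi(x)\,y\prod_{i\in I}\Fb_{x,i}(y),\qquad
  \nu_\kappa(dz)=\prod_{i\in I}\alpha_{x,i}z_i^{-\alpha_{x,i}-1}dz_i.
\]
Here $z\in(0,\infty)^I$ is regarded as an input vector vanishing outside
$I$.

A \emph{word} is a finite sequence $\omega=\kappa_1\cdots\kappa_k$ of
letters $\kappa_l=(x_l,I_l)$. It has cost
$\beta_\omega=\sum_l\beta_{\kappa_l}$ and weight
$h_\omega=\prod_lh_{\kappa_l}$. Given sizes $z_l$ and times $t_l>0$, put
\begin{equation}\label{path}
  w_0=0,\qquad w_l=\Phi_{t_l}\bigl(f_{x_l}(w_{l-1},z_l)\bigr),
  \quad l=1,\dots,k.
\end{equation}
Let $\mu_\omega$ be the image of $\prod_l\nu_{\kappa_l}(dz_l)\,dt_l$
under the map to $w_k$. For the empty word this is the unit mass at $0$.

The set $S(\omega)$ of coordinates \emph{saturated} by $\omega$ is
defined to be empty for the empty word, and then by the rule
\begin{equation}\label{rule}
  S(\omega\kappa)=\cl\supp f_x(\one_{S(\omega)},\one_I),
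  \qquad\kappa=(x,I).
\end{equation}
Finally, let $\varphi:K\to\Rp$ be nondecreasing, Lipschitz and
positively homogeneous of degree one; for example, $\varphi(w)=w_j$.
Call $\omega$ \emph{sufficient} if $\varphi(\one_{S(\omega)})>0$, and let
$\theta\le\infty$ be the least cost of a sufficient word.

\begin{thm}\label{thmany}
  Suppose that (C3) and (C4) hold, and that $S(\omega)$ drains for every
  word $\omega$ which is not sufficient and has cost at most $\theta$.
  If $\theta<\infty$, then
  \begin{equation}\label{many}
    \PP(\varphi(W)>y)\sim\sum_\omega\mu_\omega\{\varphi>1\}\,h_\omega(y)
    \qquad\text{as $y\to\infty$.}
  \end{equation}
  The sum is over the finitely many sufficient words of cost $\theta$,
  and each of its coefficients is positive and finite. If
  $\theta=\infty$, then $\varphi(W)$ has finite moments of all orders.
\end{thm}

\begin{rem}
  The hypothesis for the empty word is stability. The tail in
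  \eqref{many} is regularly varying with index $-\theta$, and by
  \eqref{rule} $\theta$ is the length of a shortest path in a finite
  graph whose vertices are the closed sets.
\end{rem}

\begin{rem}
  The sets $S(\omega)$ are always closed. The theorem thus excludes only
  the critical situation in which such a set fails to drain. This
  exclusion cannot simply be dropped. In the two-server queue with load
  exactly $1$ and Pareto-type service times of index $\alpha\in(1,2)$,
  the waiting time has tail index $\alpha(\alpha-1)$ by \cite{BM},
  whereas $\theta=2(\alpha-1)$.
\end{rem}

\begin{example}
  Consider the slotted-time version of the fluid networks which motivate
  \cite{FKZ}. Station $i$ has constant capacity $s_i$, and sends a
  fraction $p_{ij}$ of its output to station $j$. The matrix $(p_{ij})$
  is substochastic with spectral radius less than one. With contents $w$
  and external input $z$, the outputs $u$ in a slot and the new contents
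  $w'$ are determined by
  \[
    u_i=\min\Bigl(s_i,\,w_i+z_i+\sum_ju_jp_{ji}\Bigr),\qquad
    w'_i=\Bigl(w_i+z_i+\sum_ju_jp_{ji}-s_i\Bigr)^+ .
  \]
  Both are piecewise linear in $(w,z,s)$ and nondecreasing in $w+z$.
  Also $|w'|=|w+z|-\sum_iu_i(1-\sum_jp_{ij})$. So the map is
  nonexpansive in $\ell^1$ on ordered pairs, and then on all pairs by
  comparison with their maximum. Here $J$ is the identity and the
  capacities are light coordinates.

  Let the external inputs be independent, with means $\lambda_i$ and
  regularly varying tails $\Fb_i$ of indices $-\alpha_i<-1$. Let
  $\lambda^S$ solve the traffic equations
  \[
    \lambda^S_i=\lambda_i+\sum_{j\in S}s_jp_{ji}
    +\sum_{j\notin S}\lambda^S_jp_{ji},\qquad i\notin S.
  \]
  By monotonicity, to test a set $S$ we may suppose that its stations
  work at full rate. The classical criterion for single-class fluid
  networks \cite{CY} then shows that $S$ drains if $\lambda^S_i<s_i$ for
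  all $i\notin S$, and is not closed if $\lambda^S_i>s_i$ for some
  $i\notin S$. Hence, for every stable network whose parameters avoid
  the hyperplanes $\lambda^S_i=s_i$, and for every station $j$,
  \[
    \PP(W^{(j)}>y)\sim\sum_Bc_B\prod_{i\in B}y\Fb_i(y),
    \qquad 0<c_B<\infty.
  \]
  Here $W^{(j)}$ is the content of station $j$, and $B$ runs over the
  sets which minimise $\sum_{i\in B}(\alpha_i-1)$ subject to
  $j\in\cl B$.
\end{example}

We turn to networks of queues. Let $\xi_n=(\sigma_n,t_n)$ consist of the
service times of customer $n$ and the preceding interarrival time, and
put $a=\EE t_1$. Let $W_n$ record the epochs of $d$ events, measured from
the arrival of customer $n$. Writing $\one=(1,\dots,1)$, suppose that
\begin{equation}\label{net}
  W_n=g_{X_n}\bigl((W_{n-1}-t_n\one)^+,\sigma_n\bigr).
\end{equation}
Here each $g_x$ is piecewise linear and nondecreasing,
$g_x(w+\lambda\one,\sigma)=g_x(w,\sigma)+\lambda\one$ for $\lambda\ge0$,
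and $J=g_x(\cdot,0)$ satisfies (C2). Then (C1) holds for the maximum
norm, (C3) holds with $t_n$ as the free coordinate, and $\|W_n\|$ is the
maximal dater.

In particular, $g_x$ may be any map formed from the $w_i$ by minima,
maxima and addition of service times, provided that $J$ is independent
of $x$ and $Jw\ge w$. Indeed $J^kw$ then increases, with coordinates in
$\{w_1,\dots,w_d\}$, so that $n_0=d^2$ suffices. This covers tandem and
fork--join networks, blocking, joins which wait for only some of their
branches, and multi-server stations followed by resequencing.

Let $\Psi$ be the fluid limit of \eqref{net} when all interarrival times
are replaced by zero. For a proper subset $S$ put
\[
  \gamma_S=\sup_{w\in K_S}\max_{i\notin S}\Psi_1(w)_i\in[0,\infty].
\]
These numbers do not depend on the interarrival times. The condition
$a>\gamma_\emptyset$ is the saturation rule for stability of
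\cite{BF0}.

\begin{thm}\label{thnet}
  For the network \eqref{net}, the set $S$ drains if $a>\gamma_S$ and is
  not closed if $a<\gamma_S$. Hence the network is stable if
  $a>\gamma_\emptyset$. If in addition (C4) holds and $a$ is not one of
  the finitely many numbers $\gamma_S$, then the conclusions of
  Theorem~\ref{thmany} hold for every $\varphi$.
\end{thm}

\begin{example}
  Let each customer sample $q$ of $d$ servers uniformly, and join the one
  with least work. The rank $X_n$ of that server is i.i.d.\ on
  $\{1,\dots,d-q+1\}$, with nonincreasing probabilities $\pi(x)$. We take
  $g_x(w,\sigma)$ to be the increasing rearrangement of
  $Jw+\sigma\one_{\{x\}}$, where $(Jw)_i=\max_{j\le i}w_j$. Under $\Psi$,
  a block of tied coordinates rises at rate $\EE\sigma_1$ times the
  average of $\pi$ over the block. So $\gamma_S=\EE\sigma_1/(d-k)$ when
  $S$ consists of the top $k<q$ ranks. Suppose that the service times are
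  independent of the ranks and arrivals, with regularly varying tail
  $\Fb$ of index less than $-1$, and that $\EE\sigma_1/a<d$ is not an
  integer. Then the workload at the highest rank that can be joined has
  tail asymptotic to a positive multiple of
  \[
    \bigl(y\Fb(y)\bigr)^{\min(q,\;d-\lfloor\EE\sigma_1/a\rfloor)}.
  \]
  The exponent agrees with that found in \cite{RBB}.
\end{example}

Our last result needs no finite-dimensional state. Let customer $n$
arrive at time $T_n$ with a mark $\zeta_n$. Let $A_{m,n}$ be the time of
last activity when only customers $m,\dots,n$ are admitted; it is a
function of their arrival times and marks, depending on $m,n$ only
through $n-m$. The network is \emph{monotone separable} \cite{BF0,BF} if
\begin{itemize}\itemsep 0pt
\item[(i)] $A_{m,n}\ge T_n$;
\item[(ii)] $A_{m,n}$ is nondecreasing in the arrival times and commutes
  with a common shift of them;
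\item[(iii)] $A_{m,n}=A_{l+1,n}$ whenever $m\le l<n$ and
  $A_{m,l}\le T_{l+1}$.
\end{itemize}
Put $Z_{m,n}=A_{m,n}-T_n$, and let $Z^0_{m,n}$ be its value when the
customers all arrive together. Assume that the pairs
$(T_n-T_{n-1},\zeta_n)$ are i.i.d., that $\EE Z_{1,1}<\infty$, and that
$a=\EE(T_1-T_0)$ is finite and exceeds $\gamma=\lim_n\EE Z^0_{1,n}/n$.

\begin{thm}\label{thms}
  Let $F$ be the distribution of $Z_{1,1}$, and suppose that $F^s$ is
  subexponential. Put $N_y=\min\{n\ge0:Z_{1,n+1}\le y\}$. Then the
  stationary maximal dater satisfies
  \[
    \PP(Z_{-\infty,0}>y)=\EE N_y+o(\Fs(y))\qquad\text{as $y\to\infty$.}
  \]
  If $A_{1,n}\ge A_{1,1}$ for all $n$, then
  $\PP(Z_{-\infty,0}>y)\sim\EE N_y$.
\end{thm}

\begin{rem}
  The variable $N_y$ vanishes unless the first customer is big. It is the
  time for which that customer keeps an initially empty network above
  $y$. The assumptions (AA) and (H) used for the bounds of \cite{BF} are
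  not needed, nor is the subexponentiality of $F$ itself.
\end{rem}

\section{Useful Properties}\label{sec:properties}

In the first three properties $F^s$ is subexponential. It is then
long-tailed, so that $\Fs(y+R)\sim\Fs(y)$ for fixed $R$ and
$\Fb(y)=o(\Fs(y))$. Also a finite sum of independent variables with
tails $O(\Fs)$ has tail $O(\Fs)$. See \cite{book} for these facts.

\begin{property}\label{pmid}
  If $U\ge0$ and $\PP(U>y)=O(\Fs(y))$, then
  \[
    \lim_{R\to\infty}\limsup_{y\to\infty}
    \frac{\EE[\Fs(y-U);\,R<U\le y-R]}{\Fs(y)}=0.
  \]
\end{property}
Indeed, let $\zeta,\zeta'$ have law $F^s$, with $U,\zeta,\zeta'$
independent. The numerator is at most
$\PP(U+\zeta>y,\,U>R,\,\zeta>R)$. Conditioning on $\zeta$, we may replace
$U$ by $\zeta'$ at the cost of a constant factor. The resulting
probability is asymptotic to $2\Fs(R)\Fs(y)$.

\begin{property}\label{psum}
  If $\eta_1,\dots,\eta_m$ are independent with law $F$, then
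  $\EE(\eta_1+\dots+\eta_m-y)^+=O(\Fs(y))$.
\end{property}
This follows by induction. With $\Sigma=\eta_1+\dots+\eta_{m-1}$, we have
\[
  (\Sigma+\eta_m-y)^+=(\Sigma-y)^++\bigl(\eta_m-(y-\Sigma)^+\bigr)^+ .
\]
The last term has mean $O(\PP(\Sigma+\zeta>y))$, for an independent
$\zeta$ with law $F^s$, and $\PP(\Sigma>y)\le\EE(\Sigma-y+1)^+$.

\begin{property}\label{pver}
  Let $Y_1,Y_2,\dots$ be i.i.d.\ and nonnegative, with $\EE Y_1<\rho$ and
  $\EE(Y_1-y)^+=O(\Fs(y))$. Then $\sup_n\sum_{j\le n}(Y_j-\rho)$ has tail
  $O(\Fs)$.
\end{property}
To see this, enlarge the tail of $Y_1$ to
$\overline G=\min(1,\PP(Y_1>\cdot)+\eps\Fb)$, keeping the mean below
$\rho$. Then $\overline G^s$ lies between two positive multiples of
$\Fs$. It is long-tailed, since
$\overline G(y)\le\overline G^s(y-R)/R$ for each $R$ and large $y$. By
\cite{Klu} these two facts make it subexponential, and
\eqref{classical} applies.

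\begin{property}\label{ptan}
  Let $K$ be any polyhedral cone, let $f:K\times\Rp^r\to K$ be piecewise
  linear, and let $f(w,0)=w$. For $u\in K+\R w$, the vector
  \[
    f^w(u,z)=f(\lambda w+u,z)-\lambda w
  \]
  is independent of $\lambda$ for large $\lambda$. The map $f^w$ is
  piecewise linear and commutes with translation by multiples of $w$. For
  some $\delta>0$, we have $f(u,z)=f^w(u,z)$ whenever $u\in K$,
  $\lambda>0$ and $\|u-\lambda w\|+|z|\le\delta\lambda$.
\end{property}
This holds because, near $(w,0)$, only the pieces containing that point
are present, and each agrees there with its tangent cone.

\begin{property}\label{prv}
  Assume (C4), and let $\kappa=(x,I)$. Let $\nu_{\kappa,y}$ be the law of
  $(\xi_{1,i}/y)_{i\in I}$ given $X_1=x$, divided by
  $\prod_{i\in I}\Fb_{x,i}(y)$. On $(\eps,\infty)^I$, for any $\eps>0$,
  $\nu_{\kappa,y}$ converges weakly to $\nu_\kappa$. Integrals therefore
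  converge uniformly over any uniformly bounded and uniformly Lipschitz
  family of functions.
\end{property}

\begin{property}[{\cite[Lemmas 1, 2 and 4, Theorem 1]{BF}}]\label{pms}
  In the setting of Theorem~\ref{thms},
  $Z_{l+1,n}\le Z_{m,n}\le Z_{m,l}+Z_{l+1,n}$ for $m\le l<n$, whatever
  the arrival times. The limit $\gamma$ exists, and
  $Z_{-\infty,n}=\lim_{m\to-\infty}Z_{m,n}$ is finite a.s.
\end{property}

\section{Proofs}\label{sec:proofs}

Choose $L\ge1$ such that $\|f_x(w,z)-f_x(w,z')\|\le L|z-z'|$. Put
$\Lambda_{m,n}=L\sum_{m<j\le n}|\xi_j|$ and $b=\EE\Lambda_{0,1}$. By
(C1), a change of the inputs changes the final state by at most $L$
times the total change. In particular,
\begin{equation}\label{disp}
  \|W_{m,n}(w)-J^{n-m}w\|\le\Lambda_{m,n}.
\end{equation}
Let $K_*$ be the set of fixed points of $J$.

The first proof uses induction over tangent systems, in the spirit of
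the induced chains of \cite{FMM}. Related limit theorems are due to
Kohlberg \cite{Koh}, for one nonexpansive piecewise linear map, and to
Bousch and Mairesse \cite{BoM}, for random monotone maps which commute
with the addition of constants and have finite range.

\begin{proof}[Proof of Theorem~\ref{thfluid}]
  For the induction we allow $K$ to be any polyhedral cone, and drop the
  condition $Jw\ge w$. By \eqref{disp},
  $\|W_n(w)-W_n(Qw)\|\le2\Lambda_{0,n_0}$ for $n\ge n_0$. It is therefore
  enough to work on $K_*$ and then to put $\Phi_t(w)=\Phi_t(Qw)$. For
  $w\in K_*$ and $0\le i\le j$, \eqref{disp} also gives
  \begin{equation}\label{lip}
    \dist(W_i(w),K_*)\le\Lambda_{i-n_0,i},\qquad
    \|W_j(w)-W_i(w)\|\le\Lambda_{i,j}+2\Lambda_{i-n_0,i}.
  \end{equation}

  Say that $\Phi_t(w)$ \emph{exists} if $n^{-1}W_{\lfloor nt\rfloor}(nw)$
  converges in probability to a constant, so denoted, as $n\to\infty$
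  through the reals. Where they exist, these limits lie in $K_*$, have
  the stated scaling property, and are nonexpansive in $w$ and
  $b$-Lipschitz in $t$. By (C1) and \eqref{lip}, the set of
  $(t,w)\in\Rp\times K_*$ for which they exist is closed. By (C1) and
  stationarity of the input, if $\Phi_s(w)$ and $\Phi_t(\Phi_s(w))$
  exist, then $\Phi_{s+t}(w)$ exists and equals the latter.

  Let $\cL$ be the largest linear subspace such that $K+\cL=K$ and
  $f_x(w+l,z)=f_x(w,z)+l$ for all $l\in\cL$ and all $x,w,z$. Note that
  $\cL\subseteq K_*$. We use downward induction on $\dim\cL$. Suppose
  that $w\in K_*\setminus\cL$; there is no such $w$ when $\dim\cL=d$. The
  maps $f_x^w$ of Property~\ref{ptan} satisfy our present hypotheses, and
  their subspace contains $\cL+\R w$. So the theorem holds for them, with
  limit $\Phi^w$, say. Started at $nw$, the two recursions agree as long
  as $\Lambda_{0,j}\le\delta n$. Hence
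  \begin{equation}\label{local}
    \Phi_t(w)=w+t\Phi^w_1(0)\qquad\text{if $bt<\delta$.}
  \end{equation}
  It follows that the path from any point of $K_*$ either exists for all
  time, or exists up to a finite time at which it lies in $\cL$.

  We now show that the path from $0$ exists for all time. Translation by
  $\cL$ and (C1) show that $\dist(W_{m,n}(0),\cL)$ is subadditive. By
  Kingman's theorem \cite{Kin}, $n^{-1}\dist(W_n(0),\cL)$ converges a.s.\
  and in mean to a constant $v\ge0$.

  Suppose that $v=0$. Fix $m$ and a linear projection onto $\cL$. Let
  $l_j$ be the projection of $W_{(j-1)m,jm}(0)$, and let $r_j$ be the
  norm of the remainder. Induction on $k$ gives
  \[
    \Bigl\|W_{km}(0)-\sum_{j\le k}l_j\Bigr\|\le\sum_{j\le k}r_j .
  \]
  The input is mixing, so the ergodic theorem and \eqref{lip} give
  \[
    \limsup_n\|W_n(0)/n-\EE l_1/m\|\le\EE r_1/m\quad\text{a.s.}
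  \]
  The right side tends to zero as $m\to\infty$. Thus $W_n(0)/n$ converges
  to a constant, as required.

  Suppose instead that $v>0$. Take $w$ in the support of a subsequential
  weak limit of $W_n(0)/n$; by \eqref{lip}, $w\in K_*$. Suppose that
  $\Phi_t(w)$ exists and lies in $\cL$ for some $t$. Along the
  subsequence, the event $\|W_n(0)/n-w\|<v/3$ has probability bounded
  away from zero. By (C1), so then does the event
  $\dist(W_{n+\lfloor nt\rfloor}(0),\cL)<2vn/3$, contrary to the
  definition of $v$. So the path from $w$ exists for all time. By scaling
  the same is true of $\eps w$, and by closedness it is true of $0$.

  In both cases $\Phi_t(l)=l+t\Phi_1(0)$ for $l\in\cL$. Hence all paths
  exist for all time and, by \eqref{local}, are initially affine.

  It remains to prove \eqref{unif}. Let $w_n\in K_*$ be arbitrary. The
  variables $n^{-1}\|W_n(w_n)-\Phi_n(w_n)\|$ are bounded by
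  $n^{-1}\Lambda_{0,n}+b$ and so are uniformly integrable. It suffices to
  find, in any subsequence, a further subsequence along which they tend
  to zero in probability. After translation we may suppose that
  $\|w_n\|=\dist(w_n,\cL)$. If $w_n/n$ has a convergent subsequence, the
  claim follows from nonexpansiveness. Otherwise we may suppose that
  $\|w_n\|/n\to\infty$ and $w_n/\|w_n\|\to w\in K_*\setminus\cL$. Apply
  Property~\ref{ptan} with $\lambda=\|w_n\|$. With probability tending to
  one, the recursions for $f$ and $f^w$ started at $w_n$ agree for $n$
  steps. For each large $n$ the same holds, as $k\to\infty$, for $kn$
  steps from $kw_n$, so that $\Phi_n(w_n)=\Phi^w_n(w_n)$. The claim now
  follows from \eqref{unif} for $f^w$.
\end{proof}

From now on $K=\Rp^d$. Since $w\le Jw$, and $J$ is nonexpansive with
$J0=0$, we have $\|Jw\|=\|w\|$. Let $\cF_n$ be the history of the input
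and the state up to time $n$, and put $\pi_*=\min_x\pi(x)$. Any
nonnegative function $Y$ of the input after time $n$ satisfies
$\EE(Y\mid\cF_n)\le\EE Y/\pi_*$. For $n\ge n_0$, let $ne_n$ be the left
side of \eqref{unif} divided by $\pi_*$, so that $e_n\to0$. The letter
$C$ denotes constants which may change from line to line.

\begin{lem}\label{lemdrain}
  If $S$ drains, then for some $c>0$
  \begin{equation}\label{decay}
    \dist(\Phi_t(w),K_S)\le(\dist(w,K_S)-ct)^+\qquad
    \text{for all $w$ and $t$.}
  \end{equation}
  Suppose that the recursion is stable, and take $c$ for $S=\emptyset$.
  Put $\rho=cm$ and $Y_n=\sup_{\|v\|\le\rho}\|W_{n,n+m}(v)\|$. Then
  $\EE Y_0=o(m)$ as $m\to\infty$, and
  \begin{equation}\label{block}
    \|W_{n,n+m}(w)\|\le(\|w\|-\rho)^++Y_n .
  \end{equation}
  Further, a stationary version exists.
\end{lem}

\begin{proof}
  Put $c=1/T$, let $t>0$, and let $p$ be a point of $K_S$ nearest to $w$.
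  Let $w'$ lie on the segment from $p$ to $w$, at distance
  $\min(ct,\|w-p\|)$ from $p$. Then
  $\Phi_t(w')=ct\,\Phi_T(w'/(ct))\in K_S$, and \eqref{decay} follows by
  nonexpansiveness. The case $t=0$ follows by continuity. Comparing $w$
  in the same way with its radial projection on the ball of radius $\rho$
  gives \eqref{block}.

  The map $\Phi_m$ vanishes on that ball, which has an $\eps m$-net of
  size $k(\eps)$ independent of $m$. So
  $\EE Y_0\le\eps m+k(\eps)me_m$, and $\EE Y_0=o(m)$.

  Fix $m$ with $\EE Y_0/\pi_*<\rho$. Given $\cF_n$, the variable $Y_n$ is
  stochastically dominated by the law $G$ with tail
  $\min(1,\PP(Y_0>\cdot)/\pi_*)$, whose mean is less than $\rho$. By
  \eqref{block} and comparison with Lindley's recursion, the laws of
  $W_n(0)$ are tight. The chain $(X_n,W_n)$ is Feller, and so has a
  stationary law.
\end{proof}

The next lemma is common to Theorems~\ref{thone} and~\ref{thms}. Its
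first step, domination by a single-server queue over blocks, is the
device of \cite{BF}; compare also \cite[Lemma~2]{FZ}.

\begin{lem}\label{lemone}
  Let $\{U_n\}_{n\in\mathbb Z}$ be finite, nonnegative, adapted and
  stationary. For $n\ge1$, let $Z_n\ge0$ be a function of the input at
  times $1,\dots,n$, with $|U_n-Z_n|\le U_0$. Let $Z_1$ have law $F$,
  with $F^s$ subexponential. Suppose that, for some $m$ and $\rho$ and
  some $\cF_{n+m}$-measurable $Y_n\ge0$,
  \[
    U_{n+m}\le(U_n-\rho)^++Y_n,\qquad Z_{n+m}\le(Z_n-\rho)^++Y_n .
  \]
  Suppose also that, given $\cF_n$, $Y_n$ is stochastically dominated by
  a fixed law $G$ with mean less than $\rho$ and
  $\overline G^s=O(\Fs)$. Put $N_y=\min\{n\ge0:Z_{n+1}\le y\}$. Then
  \[
    \PP(U_0>y)=\EE N_y+o(\Fs(y)).
  \]
\end{lem}

\begin{proof}
  Comparison with Lindley's recursion and Property~\ref{pver} give
  \begin{equation}\label{apriori}
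    \PP(U_0>y)\le C\Fs(y).
  \end{equation}
  Take all levels below to be at least $\rho$. Above such a level, the
  $m$-step increments of either process are bounded by $Y_n-\rho$. These
  bounds are at least $-\rho$, and have conditional means below a
  negative constant. Optional stopping, applied to their sums, shows that
  from a stopping time at which the process has the value $u$,
  \begin{equation}\label{foster}
    \text{the mean time to enter $[0,y]$ is at most
    $C(1+u-y)\,\II(u>y)$.}
  \end{equation}
  Put $\tau_y=\min\{n\ge0:U_{n+1}\le y\}$. We have $U_1\le U_0+Z_1$, and
  $\EE(Z_1+1-u)^+\le C\Fs(u)$ for $u\ge0$. So \eqref{foster}, applied at
  time $1$, gives
  \begin{equation}\label{cond}
    \EE(N_y\mid\cF_0)\le C\Fs(y),\qquad
    \EE(\tau_y\mid\cF_0)\le C\Fs(y-U_0)\quad\text{on $\{U_0\le y\}$.}
  \end{equation}
  Applied at time $N_y+1$ it gives, for fixed $R$,
  \begin{equation}\label{insens}
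    0\le\EE N_{y-R}-\EE N_y\le C(1+R)\Fb(y-R)=o(\Fs(y)).
  \end{equation}

  By \eqref{foster} and stationarity, $U$ a.s.\ does not remain above $y$
  throughout the past. Decomposing according to the last visit to
  $[0,y]$, we obtain Kac's formula
  \[
    \PP(U_0>y)=\EE(\tau_y;\,U_0\le y).
  \]
  On $\{U_0\le R\}$ we have $N_{y+R}\le\tau_y\le N_{y-R}$. Hence, by
  \eqref{cond},
  \[
    \PP(U_0>y)\ge\EE N_{y+R}-C\,\PP(U_0>R)\,\Fs(y).
  \]
  With \eqref{insens}, this gives the lower bound on letting $y$ and then
  $R$ tend to infinity.

  For the upper bound fix also an integer $k$. One of the levels
  $\ell=y-jR$, $0\le j<k$, satisfies
  $\PP(\ell-R<U_0\le\ell)\le\PP(U_0>y-kR)/k$. Kac's formula at this level
  and \eqref{cond} give
  \[
    \PP(U_0>y)\le\EE N_{y-kR}
    +C\,\EE[\Fs(\ell-U_0);\,R<U_0\le\ell-R]+\frac Ck\PP(U_0>y-kR).
  \]
  Now use \eqref{apriori}, \eqref{insens} and Property~\ref{pmid},
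  letting first $y$, and then $k$ and $R$, tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thone}]
  Take $U_n=\|W_n\|$ and $Z_n=\|W_n(0)\|$, with $Y_n$ and $G$ as in
  Lemma~\ref{lemdrain}. By (C1), $Y_0\le\rho+\eta_1+\dots+\eta_m$, where
  $\eta_j=\|f_{X_j}(0,\xi_j)\|$. The joint law of the $\eta_j$ is at most
  $\pi_*^{-m}F^{\otimes m}$, so Property~\ref{psum} gives
  $\overline G^s=O(\Fs)$. Thus Lemma~\ref{lemone} applies, and it remains
  to evaluate $\EE N_y$.

  Let $T$ be the time which $\|\Phi_t(V)\|$ spends above $y$, so that
  $\EE T$ is the right side of \eqref{one}. This function of $t$ starts
  at $\|V\|$ and, while positive, decreases at a rate between $c$ and
  $b$. So, for large $y$,
  \begin{equation}\label{order}
    \Fs(y)/b\le\EE T\le\Fs(y)/c .
  \end{equation}
  Condition on $V$ and $X_1$. If $\|V\|\le y$, then $N_y=T=0$. Otherwise
  put $n=\max(n_0,\lceil T\rceil)$. Since $\|\Phi_n(V)\|\le y$,
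  \eqref{foster} shows that the conditional mean of $N_y$ is at most
  $n+C(1+ne_n)$.

  In the other direction, $\|\Phi_t(V)\|\ge y+c\eps T$ for
  $t\le(1-\eps)T$. Divide this interval into a fixed number
  $k>2b/(c\eps)$ of equal parts. Use \eqref{unif} at the division points.
  Between them use $|Z_j-Z_i|\le\Lambda_{i,j}$ and the law of large
  numbers. We find that $N_y\ge(1-\eps)T$ with conditional probability
  tending to one as $T\to\infty$, uniformly in $V$, $X_1$ and $y$.

  Hence $|\EE(N_y\mid V,X_1)-T|\le2\eps T+C_\eps\II(\|V\|>y)$. Since
  $\Fb=o(\Fs)$, the theorem follows from \eqref{order}.
\end{proof}

We now prepare for Theorem~\ref{thmany}, and assume stability, (C3) and
(C4). The maps $\Phi_t$ are then nondecreasing. A \emph{subword} of a
word is obtained by deleting some letters and replacing some of the sets
$I$ by nonempty subsets.

\begin{lem}\label{lemword}
  For every word $\omega$ the following hold.
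  \begin{itemize}\itemsep 0pt
  \item[(i)] The measure $\mu_\omega$ is carried by
    $K_{S(\omega)}\cap K_*$, and
    $\mu_\omega(\lambda B)=\lambda^{-\beta_\omega}\mu_\omega(B)$.
  \item[(ii)] If $\omega'$ is a subword of $\omega$, then
    $S(\omega')\subseteq S(\omega)$.
  \item[(iii)] For some positive sizes and times, the endpoint of
    \eqref{path} has support $S(\omega)$.
  \end{itemize}
\end{lem}

\begin{proof}
  Let $z\in(0,\infty)^I$. By monotonicity and homogeneity, the support of
  $f_x(w,z)$ depends only on $x$, $\supp w$ and $I$, and increases with
  the last two. It contains $\supp w$, since $f_x(w,z)\ge Jw\ge w$. This
  gives (ii) and the first part of (i). The second part follows on
  multiplying all sizes and times by $\lambda$.

  For (iii) it suffices, by induction, to show that $\Phi_t(w)$ has
  support $\cl\supp w$ for small $t>0$. The path starts at $Qw\ge w$ and
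  is initially affine. So on some interval $(0,2t_0)$ it has a constant
  support $S$, with $\supp w\subseteq S\subseteq\cl\supp w$. If
  $u\in K_S$ and $t\ge0$, then for large $\lambda$ we have
  $u\le\lambda\Phi_{t_0}(w)$, and so
  $\Phi_t(u)\le\lambda\Phi_{t_0+t/\lambda}(w)\in K_S$. Thus $S$ is
  closed.
\end{proof}

Call a finite family $\cA$ of words \emph{admissible} if it contains all
subwords of its members, and $S(\omega)$ drains for each $\omega\in\cA$.
Let $\partial\cA$ be the finite set of words outside $\cA$ all of whose
proper subwords lie in $\cA$. Put
\[
  D_\cA(w)=\min_{\omega\in\cA}\dist(w,K_{S(\omega)}),\qquad
  H_\cA(y)=\sum_{\omega\in\partial\cA}h_\omega(y).
\]
For the empty family, $D_\cA=\infty$, $\partial\cA$ consists of the empty
word, and $H_\cA=1$. Otherwise $H_\cA$ is regularly varying with negative
index. Any word $\omega\notin\cA$ has a subword in $\partial\cA$, so that
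\begin{equation}\label{weights}
  h_\omega=O(H_\cA)\quad\text{if $\omega\notin\cA$},\qquad
  h_\omega=o(H_\cA)\quad\text{if $\omega\notin\cA\cup\partial\cA$.}
\end{equation}

For nonempty $\cA$, the function $D_\cA$ is nondecreasing and
$1$-Lipschitz. Using \eqref{decay} and $w\le Jw\le Qw$, we obtain, for
some $c>0$,
\begin{equation}\label{Dflow}
  D_\cA(\Phi_t(w))\le(D_\cA(w)-ct)^+,\qquad D_\cA(Jw)=D_\cA(w).
\end{equation}
For a word $\omega'$ put $\cA/\omega'=\{\omega:\omega\omega'\in\cA\}$.
This is an admissible subfamily of $\cA$. It is a proper subfamily when
$\cA$ and $\omega'$ are nonempty, because it omits the longest words. By
\eqref{weights},
\begin{equation}\label{quot}
  h_{\omega'}H_{\cA/\omega'}=O(H_\cA).
\end{equation}

Let $\kappa=(x,I)$, read as the empty word if $I$ is empty. Then, for all
$w$ and $z$,
\begin{equation}\label{step}
  D_\cA(f_x(w,z))\le D_{\cA/\kappa}(w)+L{\sum}'z_i ,
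\end{equation}
where the sum is over the light coordinates and the heavy coordinates
outside $I$. Indeed, let $z'$ be $z$ with these coordinates set to zero,
and let $p\in K_{S(\omega)}$ with $\omega\in\cA/\kappa$. By (C3) and
\eqref{rule}, $f_x(p,z')\in K_{S(\omega\kappa)}$. This point is within
$\|w-p\|+L|z-z'|$ of $f_x(w,z)$.

\begin{lem}\label{lembound}
  If $\cA$ is admissible, then $\PP(D_\cA(W)>y)=O(H_\cA(y))$.
\end{lem}

\begin{proof}
  We use induction on the size of $\cA$, the empty case being trivial.
  Write $D=D_\cA$ and $H=H_\cA$.

  Fix $m\ge n_0$ and $\delta>0$, and put $\eps=\delta/(2Lrm)$. For
  $1\le n\le m$, let $I_n$ be the set of heavy $i$ with
  $\xi_{n,i}>\eps y$. The pairs $(X_n,I_n)$ with $I_n$ nonempty form a
  random word $\omega'$. For $j=0,1$, let $B_j$ be the event that this
  word has length $j$ and that no light coordinate exceeds $\eps y$ in
  these $m$ steps. Let $B_2$ be the complement of $B_0\cup B_1$.

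  The probability that some light coordinate exceeds $\eps y$ is smaller
  than every power of $1/y$. If none does, then \eqref{step} gives
  \begin{equation}\label{steps}
    D(W_m)\le D_{\cA/\omega'}(W_0)+\delta y/2 .
  \end{equation}
  Given $\cF_0$, a specified word $\omega'$ of length $j$ occurs with
  probability $O(y^{-j}h_{\omega'}(y))$. So the induction hypothesis and
  \eqref{quot} give
  \begin{align}
    \PP\bigl(D(W_m)>\delta y,\ D(W_0)\le\delta y/2\bigr)&=O(H(y)/y),
    \label{entry}\\
    \PP\bigl(D(W_m)>\delta y,\ B_2\bigr)&=O(H(y)/y^2).\label{double}
  \end{align}

  Now fix $m$ with $m(c-e_m)\ge1$, and put $\Delta=D(W_m)-D(W_0)$. By
  \eqref{disp} and \eqref{Dflow}, $|\Delta|\le\Lambda_{0,m}$, and
  $\EE(\Delta\mid\cF_0)\le-1$ on $\{D(W_0)\ge cm\}$. Let $\chi$ be smooth
  and nondecreasing, zero on $[0,1/2]$ and constant on $[4,\infty)$, with
  $\chi'\ge1$ on $[1,2]$. By stationarity, the difference
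  \[
    \chi(D(W_m)/y)-\chi(D(W_0)/y)
  \]
  has mean zero. It is nonpositive on $\{D(W_0)>4y\}$. On
  $\{D(W_0)\le y/4\}$ it contributes $O(H(y)/y)$, by \eqref{entry} with
  $\delta=1/2$. On the remaining event it is at most
  \[
    \chi'(D(W_0)/y)\,\Delta/y+C\min(|\Delta|/y,\,\Delta^2/y^2).
  \]
  The last term has conditional mean $o(1/y)$, uniformly, since
  $\Lambda_{0,m}$ is integrable. Therefore
  \[
    \PP(y<D(W)\le2y)\le o(1)\,\PP(y/4<D(W)\le4y)+CH(y).
  \]

  Put $p_j=\PP(2^j<D(W)\le2^{j+1})$ and $H_j=H(2^j)$. For $\eta>0$, the
  number $q=\sup_{j\ge0}p_j/(H_j+\eta)$ is finite. The ratios
  $H_{j+1}/H_j$ are bounded away from $0$ and $\infty$. So the last
  display gives $p_j\le\frac12q(H_j+\eta)+CH_j$ for $j\ge j_0$, where
  $j_0$ and $C$ do not depend on $\eta$. Hence
  $q\le\max(2C,\max_{j<j_0}1/H_j)$. Letting $\eta\to0$ gives
  $p_j=O(H_j)$, and the lemma follows by summation.
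\end{proof}

To pass to exact asymptotics, we apply stationarity to the integral of a
test function along the fluid path. Such integrals are familiar as
Lyapunov functions; see \cite{DW} and, for heavy tails, \cite{BGL}. Write
$\mu(\psi)$ for $\int\psi\,d\mu$.

\begin{lem}\label{lemexact}
  Let $\cA$ be admissible. Let $\psi:K\to\Rp$ be bounded and Lipschitz,
  and vanish on $\{D_\cA\le\delta\}$ for some $\delta>0$. Then
  $\mu_\omega(\psi)<\infty$ for $\omega\in\partial\cA$, and
  \begin{equation}\label{exact}
    \EE\psi(W/y)=\sum_{\omega\in\partial\cA}\mu_\omega(\psi)h_\omega(y)
    +o(H_\cA(y)).
  \end{equation}
\end{lem}

\begin{proof}
  For the empty family this says that $\EE\psi(W/y)\to\psi(0)$. We again
  use induction, keeping the notation $D$, $H$, $\eps$, $I_n$ and $B_j$
  of the preceding proof, with $m\ge n_0$ fixed for the present.

  Suppose first that $\psi$ also vanishes on $\{D\ge R\}$ for some $R$,
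  and put
  \[
    u(w)=\int_0^\infty\psi(\Phi_t(w))\,dt .
  \]
  By \eqref{Dflow}, each path spends time at most $R/c$ in $\{\psi>0\}$.
  Hence $u$ is bounded and, by nonexpansiveness, Lipschitz. It vanishes
  on $\{D\le\delta\}$, and $u(Jw)=u(w)$. Since $W_0$ and $W_m$ have the
  same law,
  \begin{equation}\label{balance}
    \EE\int_0^{m/y}\psi(\Phi_t(W_0/y))\,dt
    =\EE\bigl[u(W_m/y)-u(\Phi_m(W_0)/y)\bigr].
  \end{equation}

  On the left side, $\Phi_t(W_0/y)$ is within $(bm+\Lambda_{0,m})/y$ of
  $W_m/y$. Use this and Lemma~\ref{lembound} on $\{D(W_0)>\delta y/2\}$,
  and use \eqref{entry} on the complement, where the integrand vanishes.
  The left side is then seen to equal
  \begin{equation}\label{left}
    \frac my\bigl[\EE\psi(W/y)+O(H(y)/y)\bigr].
  \end{equation}

  On the right side, the event $\{D(W_0)>\delta y/2\}$ contributes at
  most $Cme_mH(y)/y$ in absolute value, by \eqref{unif} and
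  Lemma~\ref{lembound}. Here $C$ does not depend on $m$. On the
  complement the second term vanishes. The first term there vanishes on
  $B_0$, and is negligible on $B_2$ by \eqref{double}. Also
  $\PP(B_1,\,D(W_0)>\delta y/2)=o(H(y)/y)$, because
  $\PP(B_1\mid\cF_0)=o(1/y)$ uniformly. So the right side of
  \eqref{balance} differs from
  \begin{equation}\label{right}
    \EE[u(W_m/y);\,B_1]
  \end{equation}
  by at most $(Cme_m+o(1))H(y)/y$.

  We split \eqref{right} according to the time $n$ and the letter
  $\kappa=(x,I)$ of the one big step. Let $B'$ be the corresponding part
  of $B_1$. It is contained in
  \[
    B=\{X_n=x,\ \xi_{n,i}>\eps y\text{ for all }i\in I\}.
  \]
  Let $\xi_{n,I}$ be $\xi_n$ with the coordinates outside $I$ set to
  zero, and put
  \[
    \Lambda'=\Lambda_{0,m}-L|\xi_{n,I}|,\qquad
    \hat u=u\bigl(f_x(J^{n-1}W_0,\xi_{n,I})/y\bigr).
  \]
  Setting all other inputs to zero shows that
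  $|u(W_m/y)-\hat u|\le C\Lambda'/y$ on $B$. On $B\setminus B'$ we have
  $\Lambda'>\eps y$. Using also \eqref{step} and \eqref{steps}, we obtain
  \[
    \bigl|u(W_m/y)\II(B')-\hat u\,\II(B)\bigr|
    \le C_m\frac{\Lambda'}y\,\II(B)\,
    \II\bigl(D_{\cA/\kappa}(W_0)>\delta y/2\bigr).
  \]
  Given $\cF_0$ and $X$, the variable $\Lambda'$ is independent of
  $\xi_{n,I}$ and has bounded mean. By Lemma~\ref{lembound} and
  \eqref{quot}, the right side therefore has mean $O(H(y)/y^2)$. Next,
  \begin{equation}\label{main}
    \EE(\hat u;B)=\frac{h_\kappa(y)}y\,
    \EE\Bigl[\frac{\PP(X_n=x\mid X_0)}{\pi(x)}\,\Gamma_y(W_0/y)\Bigr],
  \end{equation}
  where
  \[
    \Gamma_y(w)=\int_{(\eps,\infty)^I}u\bigl(f_x(J^{n-1}w,z)\bigr)\,
    \nu_{\kappa,y}(dz).
  \]
  Define $\Gamma$ in the same way from $\nu_\kappa$. It is bounded and
  Lipschitz, and $\Gamma_y\to\Gamma$ uniformly by Property~\ref{prv}. By
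  \eqref{step}, all these functions vanish on
  $\{D_{\cA/\kappa}\le\delta\}$. Lemma~\ref{lembound}, the induction
  hypothesis and \eqref{quot} now give
  \begin{equation}\label{ind}
    h_\kappa(y)\,\EE\Gamma_y(W/y)=
    \sum_{\omega\in\partial(\cA/\kappa)}\mu_\omega(\Gamma)\,
    h_{\omega\kappa}(y)+o(H(y)),
  \end{equation}
  with finite coefficients.

  By \eqref{weights}, only the terms with $\omega\kappa\in\partial\cA$
  matter in \eqref{ind}. Conversely, if $\omega\kappa\in\partial\cA$,
  then $\omega\in\partial(\cA/\kappa)$. For such a word, the removal of
  any $i$ from $I$ produces a word in $\cA$. So \eqref{step} gives
  $D(f_x(w,z))\le L\min_{i\in I}z_i$ for $w\in K_{S(\omega)}$ and
  $z\in(0,\infty)^I$. As $L\eps<\delta$, the restriction to
  $(\eps,\infty)^I$ does not affect $\mu_\omega(\Gamma)$. By
  Lemma~\ref{lemword}(i), neither does the map $J^{n-1}$. Hence
  \[
    \mu_\omega(\Gamma)=\iint u(f_x(w,z))\,\nu_\kappa(dz)\,\mu_\omega(dw)
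    =\mu_{\omega\kappa}(\psi).
  \]
  In particular this number is finite, and depends on neither $m$ nor
  $n$.

  The ratio in \eqref{main} tends to one geometrically fast in $n$. Sum
  over $n\le m$ and over $\kappa$, and compare the result with
  \eqref{left}. We obtain
  \[
    \limsup_{y\to\infty}\frac1{H(y)}\Bigl|\EE\psi(W/y)
    -\sum_{\omega\in\partial\cA}\mu_\omega(\psi)h_\omega(y)\Bigr|
    \le C\Bigl(e_m+\frac1m\Bigr),
  \]
  with $C$ independent of $m$. Letting $m\to\infty$ proves \eqref{exact}
  in the present case.

  It follows that $\mu_\omega\{1<D\le2\}<\infty$ for
  $\omega\in\partial\cA$. By Lemma~\ref{lemword}(i),
  $\mu_\omega\{D>R\}$ is then finite for each $R>0$, and tends to zero as
  $R\to\infty$. So does $\limsup_y\PP(D(W)>Ry)/H(y)$, by
  Lemma~\ref{lembound}. The general case follows on replacing $\psi$ by
  $\psi\cdot\min(1,(2-D/R)^+)$ and letting $R\to\infty$.
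\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmany}]
  Suppose that $\theta<\infty$. Let $\cA$ consist of the words which are
  not sufficient and have cost at most $\theta$. It is admissible, by
  hypothesis and Lemma~\ref{lemword}(ii). The set $\partial\cA$ consists
  of all the sufficient words of cost $\theta$, together with some words
  of greater cost. The weights of the latter are $o(H_\cA)$.

  The function $\varphi$ vanishes on $K_{S(\omega)}$ for $\omega\in\cA$,
  so $\varphi\le CD_\cA$. For $\lambda>1$ choose Lipschitz functions
  $\psi_-,\psi_+$ with
  \[
    \II(\varphi>\lambda)\le\psi_-\le\II(\varphi>1)\le\psi_+
    \le\II(\varphi>1/\lambda).
  \]
  Lemma~\ref{lemexact} applies to both. Since
  $\mu_\omega\{\varphi>s\}=s^{-\beta_\omega}\mu_\omega\{\varphi>1\}$,
  letting $\lambda\to1$ shows that the two sides of \eqref{many} differ
  by $o(H_\cA(y))$, and that the coefficients are finite.

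  If $\omega$ is sufficient, then by Lemma~\ref{lemword}(iii) and scaling
  there are positive sizes and times for which $\varphi(w_k)>1$ in
  \eqref{path}. By continuity this holds on an open set of sizes and
  times. So $\mu_\omega\{\varphi>1\}>0$, and \eqref{many} follows.

  If $\theta=\infty$, apply Lemma~\ref{lembound} to the family of all
  words of cost at most $p$. This gives $\PP(\varphi(W)>y)=O(y^{-p})$ for
  every $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thnet}]
  Put $T_n=t_1+\dots+t_n$ and $v_n=W_n(w)+T_n\one$. Then
  $v_n=g_{X_n}(v_{n-1}\vee T_n\one,\sigma_n)$. Let $W^0_n(w)$ be the
  recursion with zero interarrival times. Since $g_x$ is nondecreasing
  and $g_x(v,\sigma)\ge v$, induction gives
  $W^0_j(w)\le v_j\le W^0_j(w\vee T_n\one)$ for $j\le n$. Take $j=n$,
  subtract $T_n\one$, and pass to the fluid limit. We obtain
  \[
    \Psi_t(w)-at\one\le\Phi_t(w)\le\Psi_t\bigl((w-at\one)^+\bigr).
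  \]
  The first inequality shows that $S$ is not closed if $a<\gamma_S$.

  Let $a>\gamma_S$, and put $M(w)=\max_{i\notin S}w_i=\dist(w,K_S)$. By
  nonexpansiveness and scaling, $M(\Psi_t(w))\le M(w)+\gamma_St$. The
  second inequality then gives
  \[
    M(\Phi_t(w))\le\max\bigl(M(w)-(a-\gamma_S)t,\ \gamma_St\bigr).
  \]
  Apply this $k$ times with $t/k$ in place of $t$, and let $k\to\infty$.
  We find that $M(\Phi_t(w))\le(M(w)-(a-\gamma_S)t)^+$, so $S$ drains.
  Thus, if $a$ is none of the $\gamma_S$, every closed set drains, and
  the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thms}]
  We apply Lemma~\ref{lemone}, with trivial modulation, to
  $U_n=Z_{-\infty,n}$ and $Z_n=Z_{1,n}$. Its proof did not use the form
  of the marks. Property~\ref{pms} gives $|U_n-Z_n|\le U_0$.

  For $k\le n$, postpone the arrivals $n+1,\dots,n+m$ to the time
  $\max(T_{n+m},A_{k,n})$. By (ii) and (iii) in the definition of the
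  network,
  \[
    Z_{k,n+m}\le\bigl(Z_{k,n}-(T_{n+m}-T_n)\bigr)^++Z^0_{n+1,n+m}.
  \]
  Choose $a'\in(\gamma,a)$, and put
  \[
    \rho=a'm,\qquad Y_n=Z^0_{n+1,n+m}+(\rho-T_{n+m}+T_n)^+ .
  \]
  The two recursive inequalities of the lemma then hold. Also
  $\EE Y_0/m\to\gamma$, so $\EE Y_0<\rho$ for large $m$. By
  Property~\ref{pms}, $Y_0\le\rho+Z_{1,1}+\dots+Z_{m,m}$, and
  Property~\ref{psum} shows that we may take $G$ to be the law of $Y_0$.
  This proves the first assertion.

  If $A_{1,n}\ge A_{1,1}$, then $Z_{1,n}\ge Z_{1,1}-(T_n-T_1)$. Wald's
  identity gives $\EE N_y\ge\EE(Z_{1,1}-y)^+/a$, and the second assertion
  follows.
\end{proof}

\end{document}
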